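\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\operatorname{id}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The sphericity of Phan geometries of arbitrary type]{The sphericity of Phan geometries of arbitrary type and the size of the defining field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51E24, Secondary 20E42, 51A50, 05E45}

\begin{abstract}
We give a type-free criterion for a subcomplex of a spherical building to be Cohen--Macaulay. For generalized Phan geometries of type $B_n$ and $C_n$ it lowers the factor $4^{n-1}$ in the known bound on the field to $2\cdot 3^n$.

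The criterion also covers the exceptional types. In particular it proves Abramenko's conjecture that the geometry opposite a chamber is spherical in every sufficiently thick Moufang building.

Finally, we show that neither result holds with a bound independent of the rank.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is the theorem below. Its parts are made precise in Corollaries~\ref{cor:gpg} and~\ref{cor:types} and Theorems~\ref{thm:opp} and~\ref{thm:small}; the terminology is explained in Section~\ref{sec:def}.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item An intersection of $m$ generalized Phan geometries of type $B_n$ or $C_n$ over a finite field $\F$ is Cohen--Macaulay of dimension $n-1$ if
\[
|\F|>2(3^n-1)\,b\,m .
\]
Here $b=2$ if the defining forms are bilinear, and $b=|\F|^{1/2}+1$ otherwise.
\item In a sufficiently thick finite spherical building of any type, Phan geometries, flip-flop systems and the geometries opposite a simplex are Cohen--Macaulay. The latter are also Cohen--Macaulay in every infinite irreducible Moufang building.
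\item The bounds must depend on the rank. For every prime power $r$ there is a generalized Phan geometry of type $C_{2r}$ over $\F_{r^2}$ that is not spherical. For every prime $p$ the geometry opposite a chamber in the building of type $A_{p+1}$ over $\F_p$ is not spherical.
\end{enumerate}
\end{maintheorem}

Part (1) is to be compared with the theorem of Köhl and Witzel \cite[Theorem~3.1]{KW}, which requires $|\F|\ge 4^{n-1}bm$ and a matching condition on the defining flags. We need no matching condition, and our bound is smaller for $n\ge 8$. For the Phan geometries proper we obtain the bound $(3^n-1)b$, which is smaller for $n\ge5$. Type $A_n$ was treated by Devillers, Köhl and Mühlherr \cite{DKM}, and we do not improve their bound.

Those papers build on work of Abels and Abramenko \cite{AA,Abr} on opposite geometries. In the classical buildings of type $A_n$, $C_n$ and $D_n$ these geometries are spherical once panels have more than $2^{n-1}$, $2^{2n-2}$ and $2^{2n-1}$ chambers, respectively. Oppenheim and Valentiner-Branth \cite{OV} have made that argument quantitative. Abramenko conjectured that sphericity holds in all sufficiently thick Moufang buildings \cite[Conjecture~1]{Abr}. Marchionna \cite{Mar} recently proved the analogue for rational homology in the finite case. Part (2) proves the conjecture itself. The panels need to have more than $241$ chambers in type $F_4$, and more than $881761$ in type $E_8$.

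One would like to remove the dependence on the rank altogether, and part (3) shows that this is impossible. We do not determine the optimal bound for generalized Phan geometries: our examples have $|\F|=n^2/4$, while our sufficient condition is exponential in $n$. The general criterion behind parts (1) and (2) is, however, optimal up to a factor of about two (Remark~\ref{rem:sharp}).

Our strategy differs from Abramenko's. Gromov \cite{Gro} and Lubotzky, Meshulam and Mozes \cite{LMM} showed, by averaging over cones, that spherical buildings are coboundary expanders. It is well known that such expansion keeps cohomology trivial when few cells are deleted; see \cite{DK}, and \cite{DM} for non-abelian coefficients. Used directly, this gives a bound of the order of the Weyl group. We impose the defining conditions one type at a time, and measure a cochain only on the panels that are affected. The relevant constant then becomes the number of vertices of an apartment. The lower homotopy groups are handled by a filtration along the Weyl group.

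Section~\ref{sec:def} introduces generic sets of chambers. Section~\ref{sec:main} states the criterion and reduces it to three lemmas, which are proved in Section~\ref{sec:lemmas}. In Section~\ref{sec:phan} we check that the geometries above are generic. Section~\ref{sec:small} contains the counterexamples.

\section{Basic definitions}\label{sec:def}

A complex of dimension $d$ is \emph{spherical} if it is $(d-1)$-connected. It is \emph{Cohen--Macaulay} if it is pure and all its links, including the complex itself, are spherical.

Throughout, $\Delta$ is a thick spherical building of type $(W,S)$ and rank $n=|S|$, possibly reducible. Our reference is \cite{AB}. We write $\delta$ for the Weyl distance, $\le$ for the Bruhat order and $w_0$ for the longest element. An \emph{$s$-panel} is a simplex of type $S\setminus\{s\}$, and we identify it with the set of chambers containing it. For $J\subseteq S$ let
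\[
N_J=[W:W_{S\setminus J}]
\]
be the number of simplices of type $J$ in an apartment. Thus $\nu(W)=\sum_s N_{\{s\}}$ is the number of vertices of an apartment. The complex generated by a set $\cC$ of chambers is denoted by $\overline{\cC}$.

\begin{dfn}[{\cite[Section~2]{KW}}]
Let $V$ be an $\F$-vector space with a non-degenerate form that is either alternating with $\dim V=2n$ (type $C_n$), or symmetric of Witt index $n$ with $\dim V=2n+1$ and $\operatorname{char}\F\neq2$ (type $B_n$). Let $\sigma$ be an automorphism of $\F$ with $\sigma^2=\id$. Fix a flag $0=V_0\le\dots\le V_l=V$ and $\sigma$-hermitian forms $\omega_i$ on $V_i$ with radical $V_{i-1}$.

A subspace $U\ne0$ is \emph{transversal} to these data if, for the least $i$ with $U\cap V_i\neq0$, we have $U+V_i=V$ and $U\cap V_i$ is $\omega_i$-non-degenerate. The transversal totally isotropic subspaces form a \emph{generalized Phan geometry}.
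\end{dfn}

\begin{rem}
We always assume that the geometry contains a chamber, and we regard it as the complex generated by its chambers. This changes nothing if the geometry is Cohen--Macaulay of dimension $n-1$. Some such convention is needed, also in \cite{KW}. Indeed, take type $B_n$ with $\sigma=\id$ and $l=1$. If $\omega_1$ differs from the given bilinear form by a form of rank one, then only points are transversal.
\end{rem}

For a set $\cC$ of chambers let $P_s\cC$ be the union of the $s$-panels that meet $\cC$. If $w=s_1\cdots s_\ell$ is reduced, put
\[
\cC^w=P_{s_1}\cdots P_{s_\ell}\cC=\{c\mid \delta(c,c')\le w\text{ for some }c'\in\cC\}.
\]
Then $\cC^1=\cC$, and $\cC^{w_0}$ consists of all chambers if $\cC\neq\emptyset$.

\begin{dfn}
Let $d\ge1$ be an integer. A non-empty set $\cC$ of chambers is \emph{$d$-generic} if, for every $w\in W$, every panel that meets $\cC^w$ has at most $d$ chambers outside $\cC^w$. It has \emph{index at most $N$} if it is a union of residues of some type $K$ with $[W:W_K]\le N$.
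\end{dfn}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $\cC_i$ is $d_i$-generic for $1\le i\le m$ and all panels have more than $\sum d_i$ chambers, then $\bigcap\cC_i\neq\emptyset$.
\item Let $\cC$ be $d$-generic of index at most $N$, and let $R$ be a residue of type $I$ that meets $\cC^w$. Then $\cC^w\cap R=(\cC')^u$ for some $u\in W_I$ and some $\cC'\subseteq R$ that is $d$-generic of index at most $N$ in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $w_0=s_1\cdots s_\ell$ be reduced and put $v_j=s_{j+1}\cdots s_\ell$. Every chamber lies in all $\cC_i^{v_0}$. If a chamber lies in all $\cC_i^{v_{j-1}}$, then its $s_j$-panel meets each $\cC_i^{v_j}$, and so contains a chamber common to all of them. Continue until $v_\ell=1$.

(2) Let $\cC$ be a union of $K$-residues, so that $\cC^w$ depends only on $wW_K$. Write $wW_K=uxW_K$, where $u\in W_I$ and $x$ is the shortest element of $W_IwW_K$. Put $\cC'=\cC^x\cap R$. For all $u'\in W_I$ the product $u'x$ is reduced, so $(\cC')^{u'}=\cC^{u'x}\cap R$. Hence $\cC'$ is $d$-generic and $(\cC')^u=\cC^w\cap R$.

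Let $K'=I\cap xKx^{-1}$. For $s\in K'$ we have $P_s\cC^x=\cC^{sx}=\cC^x$, so $\cC'$ is a union of $K'$-residues. Finally, $W_{K'}=W_I\cap xW_Kx^{-1}$ by \cite[Lemma~2.25]{AB}, which gives $[W_I:W_{K'}]\le[W:W_K]$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Parts (1) and (2) of the Main Theorem are instances of the following criterion.

\begin{thm}\label{thm:main}
For $1\le i\le m$ let $\cC_i$ be a $d_i$-generic set of chambers of $\Delta$ of index at most $N_i$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\Delta$ is finite, every panel has at least $q+1$ chambers, and $\sum d_iN_i<q$.
\item[(b)] $\Delta$ is a residue, not necessarily proper, of an infinite irreducible Moufang building of rank at least two.
\end{enumerate}
Then for all $w_1,\dots,w_m\in W$ the complex generated by $\bigcap\cC_i^{w_i}$ is Cohen--Macaulay of dimension $n-1$.
\end{thm}

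In case (b) all root groups are infinite and nilpotent, by the classification of Moufang polygons \cite{TW}.

Case (a) rests on two lemmas about cochains. Let $n\ge2$, and let $A$ be a group, abelian unless $n=3$. Orient all simplices by a fixed ordering of $S$. A \emph{cochain} on $Y=\overline{\cA}$ is a function $f$ from the panels of $Y$ to $A$. Two cochains are \emph{equivalent} if they differ by a coboundary. For $n=2$ this means that they differ by a constant. For $n=3$ it means that $f'(uv)=g(u)f(uv)g(v)^{-1}$ for some function $g$ on the vertices.

Let $D(f)$ be the set of chambers of $Y$ at which $f$ violates the cocycle condition. It depends only on the class of $f$. For $J\subseteq S$ let $\|f\|_J$ be the minimum, over all $f'$ equivalent to $f$, of the number of $s$-panels with $s\in J$ on which $f'$ is non-trivial. We say that $Y$ satisfies $E(\lambda)$ if
\[
\lambda\,\|f\|_J\le (N_J-1)\,|D(f)|\qquad\text{for all $f$ and all $J\subseteq S$.}
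\]

\begin{lem}\label{lem:building}
If $\Delta$ is finite and every panel has at least $q+1\ge3$ chambers, then $\Delta$ satisfies $E(q-1)$.
\end{lem}

\begin{lem}\label{lem:removal}
Let $\Delta$ be finite, and let $\cC$ be $d$-generic of index at most $N$. If $\overline{\cA}$ satisfies $E(\lambda)$ and $\lambda>d(N-1)$, then $\overline{\cA\cap\cC}$ satisfies $E(\lambda-d(N-1))$.
\end{lem}

The third lemma replaces these two in case (b).

\begin{lem}\label{lem:infinite}
Assume \textup{(b)} and $n\ge2$. Let $\cD'$ be a set of chambers that omits at most $d$ chambers from each panel it meets. Let $v$ be a vertex of type $s$, and let $L\subseteq\lk v$ be the complex generated by finitely many $s$-panels, each of which meets $\cD'$. Then $L$ is contractible in $\overline{\cD'}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$. The complex is non-empty by Lemma~\ref{lem:basic}(1), which settles $n=1$. By Lemma~\ref{lem:basic}(2), the links of its non-empty simplices are complexes of the same kind in buildings of smaller rank, so they are Cohen--Macaulay. It remains to prove $(n-2)$-connectedness.

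Let $\cD=\bigcap\cC_i^{w_i}$, suppose that $sw_j<w_j$, and let $\cD'\subseteq\cD$ be obtained by replacing $w_j$ with $sw_j$. An $s$-panel that meets $\cD$ meets each of the $m$ sets defining $\cD'$. It has more than $\sum d_i$ chambers, so it meets $\cD'$. Hence $\overline{\cD}$ and $\overline{\cD'}$ have the same subcomplex $Z$ of simplices without a vertex of type $s$.

Both complexes arise from $Z$ by coning off the links of their vertices of type $s$, and these links are spherical of dimension $n-2$. So the pairs $(\overline{\cD},Z)$ and $(\overline{\cD'},Z)$ are $(n-2)$-connected. Therefore the inclusion $\overline{\cD'}\to\overline{\cD}$ is bijective on $\pi_k$ for $k\le n-3$ and surjective on $\pi_{n-2}$.

Every tuple $(w_i)$ lies on a chain of such steps from $(w_0,\dots,w_0)$ down to $(1,\dots,1)$. The first tuple gives $\Delta$, which is $(n-2)$-connected by the Solomon--Tits theorem. So all our complexes are $(n-3)$-connected, and it suffices to show that $X=\overline{\bigcap\cC_i}$ is $(n-2)$-connected.

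In case (a), Lemmas~\ref{lem:building} and~\ref{lem:removal} show that $X$ satisfies $E(\lambda)$ with
\[
\lambda=q-1-\sum d_i(N_i-1)>0 .
\]
Taking $J=S$, we see that every $(n-2)$-cocycle on $X$ is a coboundary, for every admissible group $A$. For $n=2$ this says that $X$ is connected. For $n=3$ take $A=\pi_1(X)$. For $n\ge4$ take $A=H_{n-2}(X)$ and apply the Hurewicz theorem.

In case (b), consider again a step from $\cD$ to $\cD'$. A null-homotopy in $\overline{\cD}$ of a sphere in $Z$ lies in the union of $Z$ with finitely many cones $v*L$, where $L$ is as in Lemma~\ref{lem:infinite}. By that lemma, the inclusion $Z\to\overline{\cD'}$ extends to this union. So $(n-2)$-connectedness passes from $\overline{\cD}$ to $\overline{\cD'}$, and hence from $\Delta$ to $X$.
\end{proof}

\begin{rem}\label{rem:sharp}
The inequality in (a) cannot be relaxed by much more than a factor of two, as the following relative of the sum complexes of \cite{LMR} shows. Let $n\ge3$, and let $\Delta$ be the join of $n$ copies of the set $\F_2^{\,n-1}$, so that $q+1=2^{n-1}$. The set $\cC=\{(x_1,\dots,x_n)\mid\sum x_i\neq0\}$ is $1$-generic of index at most $2^n$.

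The indicator function of the complement of $\cC$ is a polynomial of degree $n-1$ over $\F_2$. Each of its monomials omits some $x_i$, so it is the coboundary of a cochain $f$. Now $f$ is a cocycle on $\overline{\cC}$. It is not a coboundary there, since $\overline{\cC}$ contains all panels of $\Delta$. So $\overline{\cC}$ is not spherical.
\end{rem}

\section{Proof of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:building}]
Fix $f$ and $J\neq\emptyset$. Let $g$ be a simplex of the type opposite to $J$. For a chamber $c$ put $x(c)=\delta(\operatorname{proj}_gc,c)$. The values of $x$ are the $N_J$ shortest coset representatives for a standard parabolic subgroup. They form an interval $[1,x_0]$ in the right weak order, and $x(c)=x_0$ if and only if $c$ has a face opposite $g$.

For each value $x\neq x_0$ choose $s(x)\in S$ such that $xs(x)$ is a longer value. If $x(c)=x\ne x_0$, let $\pi(c)$ be the $s(x)$-panel of $c$. All other chambers of $\pi(c)$ have the value $xs(x)$. In particular $\pi$ is injective.

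Let $Y_0$ be the complex of simplices having no face opposite $g$. It is contractible. Indeed, fix an interior point of $g$ and remove its antipodes from $\Delta$. The remaining space contracts along geodesics, and it deformation retracts radially onto $Y_0$.

Let $T$ be the smallest set of chambers that contains $D(f)$ and that, with any $c$ such that $x(c)\neq x_0$, contains all chambers of $\pi(c)$. Let $T_0=\{c\in T\mid x(c)\neq x_0\}$. Remove from $Y_0$ the pairs $(c,\pi(c))$ with $c\in T_0$, in order of decreasing length of $x(c)$. Each removal is an elementary collapse, so the resulting complex $Y$ is contractible.

Since $Y$ contains no chamber of $D(f)$, the cochain $f$ is a cocycle on $Y$. Hence $f$ is equivalent to a cochain that is trivial on $Y$. An $s$-panel with $s\in J$ has no face of type $J$, so it belongs to $Y_0$. If it does not belong to $Y$, it is $\pi(c)$ for some $c\in T_0$. Thus $\|f\|_J\le|T_0|$.

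It remains to choose $g$ well. Let $s$-panels have $q_s+1$ chambers, and let $q_w$ be the product of the $q_s$ along a reduced word for $w$. Consider $c\in D(f)$ with $x(c)=x\neq x_0$. Iterating $y\mapsto ys(y)$ gives a chain from $x$ to $x_0$, and $c$ forces $q_y/q_x$ chambers into $T$ at the term $y$ of this chain. So $c$ contributes at most
\[
\frac{q_{x_0}}{q_x}\Bigl(\frac1q+\frac1{q^2}+\cdots\Bigr)=\frac{q_{x_0}}{q_x(q-1)}
\]
chambers to $T_0$.

For fixed $c$, exactly $q_x$ choices of $g$ give $x(c)=x$. So for uniformly random $g$ this event has probability at most $q_x/q_{x_0}$. Summing over the $N_J-1$ values $x\ne x_0$, we find that the expectation of $|T_0|$ is at most $(N_J-1)|D(f)|/(q-1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Let $\cC$ be a union of $(S\setminus I)$-residues with $N_I\le N$, and put $\lambda'=\lambda-d(N-1)$. Let $f$ be a cochain on $\overline{\cA\cap\cC}$. We may assume that $f$ itself attains the minimum $\|f\|_I$. Extend it by the trivial value to a cochain $\tilde f$ on $\overline{\cA}$.

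A chamber of $D(\tilde f)\setminus D(f)$ lies outside $\cC$ and has an $s$-panel on which $f$ is non-trivial. This panel meets both $\cC$ and its complement, so $s\in I$, and it has at most $d$ chambers outside $\cC$. Hence $|D(\tilde f)|\le|D(f)|+d\|f\|_I$. Restriction preserves equivalence, so for every $J$
\[
\lambda\|f\|_J\le\lambda\|\tilde f\|_J\le(N_J-1)\bigl(|D(f)|+d\|f\|_I\bigr).
\]
For $J=I$ this gives $\lambda'\|f\|_I\le(N-1)|D(f)|$. Therefore
\[
|D(f)|+d\|f\|_I\le(\lambda/\lambda')\,|D(f)|.
\]
Substituting this into the previous display yields $E(\lambda')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infinite}]
Let $G$ be the group generated by the root groups $U_\alpha$ for the roots $\alpha$ that contain $v$ in their interior. It fixes every chamber containing $v$. It is solvable, so it carries a right-invariant finitely additive probability measure $\mu$.

Suppose that $B\subseteq G$ meets each left coset of an infinite subgroup $U$ in at most $d$ elements. Then the sets $Bu$ with $u\in U$ cover no element more than $d$ times, so $\mu(B)=0$.

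Fix a vertex $v'$ opposite $v$. Let $c$ be a chamber of $v*L$, and let $c=c_0,c_1,\dots,c_k$ be a minimal gallery from $c$ to $\operatorname{proj}_{v'}c$, inside an apartment. Let $p_i$ be the panel between $c_{i-1}$ and $c_i$, and let $\alpha$ be the root containing $c_{i-1}$ but not $c_i$. The wall of $\alpha$ does not contain $v'$, so $v$ is interior to $\alpha$ and $U_\alpha\le G$. The group $U_\alpha$ fixes $p_i$ and acts freely on the orbit of $c_i$. Hence
\[
\{g\in G\mid gp_i\text{ meets }\cD'\text{ and }gc_i\notin\cD'\}
\]
has measure zero.

The panel $gp_1=p_1$ is the $s$-panel of $c$, and it meets $\cD'$. By induction on $i$, almost every $g$ satisfies $gc_i\in\cD'$ for all $i\ge1$. There are only finitely many galleries to consider, so one $g$ works for all of them. Then, for each $c$, all chambers other than $c$ in the convex hull of $c$ and $gv'$ belong to $\cD'$. So the geodesic contraction of $L$ to $gv'$ takes place in $\overline{\cD'}$.
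\end{proof}

\section{Generic sets and Phan geometries}\label{sec:phan}

We begin with types $B_n$ and $C_n$ over a finite field $\F$. Put $b=2$ if $\sigma=\id$, and $b=|\F|^{1/2}+1$ otherwise.

\begin{prop}\label{prop:gpg}
For a generalized Phan geometry and $1\le k\le n$, let $\cC$ be the set of chambers whose $k$-dimensional member is transversal. Then $\cC$ is $2b$-generic of index at most $2^k\binom nk$.
\end{prop}

\begin{proof}
The set $\cC$ is non-empty by our convention, and $2^k\binom nk$ is the number of $k$-dimensional subspaces in an apartment.

Choose $i$ with $\dim V/V_i<k\le\dim V/V_{i-1}$, and put $j=k-\dim V/V_i$. Take a basis adapted to the flag. Keeping only the monomials that contain all basis vectors outside $V_i$ and none inside $V_{i-1}$ defines a linear map $\bigwedge^kV\to\bigwedge^j(V_i/V_{i-1})$. It kills the Plücker vector $\xi_U$ of a $k$-space $U$ unless $U+V_i=V$ and $U\cap V_{i-1}=0$. In that case it sends $\xi_U$ to a Plücker vector of the image of $U\cap V_i$. Pulling back $\bigwedge^j\omega_i$, we obtain a $\sigma$-hermitian form $H$ on $\bigwedge^kV$ such that $U$ is transversal if and only if $H(\xi_U,\xi_U)\neq0$.

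Now let $c\in\cC^w$, say $\delta(c,c')=u\le w$ with $c'\in\cC$, and let $P$ be the $s$-panel of $c$. If $su<u$, then $P\subseteq\cC^w$. Otherwise choose an apartment through $c$ and $c'$, and let $\alpha$ be the root that contains $c$ and has $P$ on its wall. Then $\alpha$ also contains $c'$.

The group $\mathrm{SL}_2(\F)$ attached to $\alpha$ acts on $V$, and it acts on $P$ as on the projective line, with $gc$ corresponding to the first column $(x,y)$ of $g$. The $k$-space $U$ of $c'$ is spanned by frame vectors, and $\xi_U$ is a highest weight vector for this group. Its weight $e$ is the pairing of a vector in $\{0,\pm1\}^n$ with a coroot, so $e\le2$. Hence $g\xi_U$ is a homogeneous polynomial of degree $e$ in $(x,y)$.

It follows that $H(g\xi_U,g\xi_U)$ is a homogeneous polynomial of degree $eb$. It is non-zero at $(1,0)$, so it has at most $2b$ zeros on the projective line. Away from these zeros we have $gc'\in\cC$ and $\delta(gc,gc')=u$, so $gc\in\cC^w$.
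\end{proof}

\begin{cor}\label{cor:gpg}
Let $\Gamma^1,\dots,\Gamma^m$ be generalized Phan geometries of type $B_n$ or $C_n$ in the same space $V$, with the same $\sigma$. If $|\F|>2(3^n-1)bm$, then $\bigcap\Gamma^j$ is Cohen--Macaulay of dimension $n-1$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $q=|\F|$ to the $mn$ sets of Proposition~\ref{prop:gpg}, using $\sum_{k\ge1}2^k\binom nk=3^n-1$. By Lemma~\ref{lem:basic}, a simplex common to all $\Gamma^j$ lies in a common chamber.
\end{proof}

For arbitrary types we use the following observation.

\begin{lem}\label{lem:height}
Let $h$ be a map from the chambers of $\Delta$ to a poset, and let $\rho_s$, for $s\in S$, be order-preserving self-maps of the poset with $\rho_s(v)\le v$. Suppose that on every $s$-panel the map $\rho_s\circ h$ is constant and agrees with $h$ on all but at most $b$ chambers. Suppose also that all panels have more than $b$ chambers. Then for every lower set $\Lambda$, the set $h^{-1}(\Lambda)$ is empty or $b$-generic.
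\end{lem}

\begin{proof}
An $s$-panel meets $h^{-1}(\Lambda)$ if and only if the constant value of $\rho_s\circ h$ lies in $\Lambda$. In that case at most $b$ of its chambers lie outside $h^{-1}(\Lambda)$. Moreover $P_sh^{-1}(\Lambda)=h^{-1}(\rho_s^{-1}\Lambda)$, and $\rho_s^{-1}\Lambda$ is again a lower set. Now use induction on the length of $w$.
\end{proof}

For a simplex $a$, the \emph{geometry opposite $a$} is the complex $\Delta^0(a)$ generated by the chambers having a face opposite $a$.

Let $\theta$ be a flip of a twin building \cite[Definition~5.1]{KW}, with $\theta$-codistance $\delta_\theta(c)=\delta_*(c,c^\theta)$. The \emph{flip-flop system} $R_\theta$ of a spherical residue $R$ is generated by the chambers of $R$ for which $\delta_\theta$ has minimal length. For a flip of a spherical building $\Delta$, the \emph{Phan geometry} $\Delta_\theta$ is generated by the chambers with $\delta_\theta=1$.

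On an $s$-panel, $\delta_\theta$ takes its values in one double coset $\langle s\rangle v\langle s\rangle$. Let $b(\theta)\ge1$ bound the number of chambers of a panel whose value is not the shortest element of that double coset. For the usual flips over $\F_{r^2}$ one may take $b(\theta)=r+1$; see \cite[Proposition~5.3]{KW}.

\begin{cor}\label{cor:types}
Suppose that all panels are finite and have at least $q+1$ chambers.
\begin{enumerate}
\item $\Delta^0(a)$ is Cohen--Macaulay if $q>\nu(W)$.
\item $\Delta_\theta$ is Cohen--Macaulay if $q>b(\theta)\nu(W)$.
\item For a spherical residue $R$ of type $I$, the complex $R_\theta$ is Cohen--Macaulay if $q>b(\theta)|W_I|$.
\end{enumerate}
Moreover, $\Delta^0(a)$ is Cohen--Macaulay in every infinite irreducible Moufang building.
\end{cor}

\begin{proof}
For $\Delta^0(a)$, choose a chamber $c_0\supseteq a$. Apply Lemma~\ref{lem:height} with $b=1$ to $h=\delta(c_0,\cdot)$, using the reversed Bruhat order and letting $\rho_s(v)$ be the longer of $v$ and $vs$. The sets $h^{-1}(W_{S\setminus\{s\}}w_0)$, for $s$ in the type of $a$, are $1$-generic of index at most $N_{\{s\}}$. Their intersection generates $\Delta^0(a)$.

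For flips take $h=\delta_\theta$ with the Bruhat order, and let $\rho_s(v)$ be the shortest element of $\langle s\rangle v\langle s\rangle$. The chambers of $R_\theta$ form the preimage in $R$ of a lower set, of index at most $|W_I|$. The chambers of $\Delta_\theta$ form the intersection of the sets $h^{-1}(W_{S\setminus\{s\}})$. Each of these is a non-empty union of $(S\setminus\{s\})$-residues, so it has index at most $N_{\{s\}}$.

In all cases Theorem~\ref{thm:main} applies.
\end{proof}

The values of $\nu(W)$ are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
A_n&B_n,\ C_n&D_n&F_4&E_6&E_7&E_8\\ \hline
2^{n+1}-2&3^n-1&3^n-1-n2^{n-1}&240&1278&17642&881760
\end{array}
\]

\section{Small fields}\label{sec:small}

We now prove part (3) of the Main Theorem. Let $X$ be a complex generated by chambers, and let $\cF_i$ be the space of $\F$-valued functions on its chambers that do not depend on the vertex of type $i$. The top-dimensional coboundaries form the space $\sum\cF_i$. Up to signs, a relation $\sum g_i=0$ with $g_i\in\cF_i$ is the same as a cocycle on the panels of $X$.

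Let $\dim V=m+1\ge3$, and let $X$ be the geometry opposite a complete flag $(F_j)$ of $V$, where $\dim F_j=j$. Its chambers are the flags $U_1<\dots<U_m$ with $U_j\cap F_{m+1-j}=0$. Put $U_{m+1}=V$.

Choose linear forms $x_0,x_1$ with $F_m=\ker x_0$ and $F_{m-1}=\ker x_0\cap\ker x_1$. Write $U_1=\langle v\rangle$ with $x_0(v)=1$, and call $a=x_1(v)$ the \emph{label} of $U_1$. In $V$, and in each vertex $U$ of $X$ of dimension at least two, choose vectors $y_0(U)$ and $y_1(U)$ on which $(x_0,x_1)$ takes the values $(1,0)$ and $(0,1)$. For $0\le j<m$ define
\[
\varphi_j=\det\bigl(y_0(U_2),y_1(U_2),z_3,\dots,z_{m+1}\bigr)\in\cF_1,
\]
where $z_l=y_0(U_l)$ for $l\le j+2$, and $z_l=y_1(U_l)$ otherwise.

\begin{lem}\label{lem:moments}
\leavevmode
\begin{enumerate}
\item We have $\varphi_j-(-a)^j\varphi_0\in\cF_2+\dots+\cF_m$. In particular $a^j\varphi_0$ is a coboundary for $0\le j<m$.
\item Suppose that an apartment $\Sigma$ of the link of a point $U_1$ lies in $X$. Then the vectors $y_1(U)$ can be chosen so that $\varphi_0$ is non-zero on exactly one chamber of $U_1*\Sigma$.
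\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $z_2=y_1(U_2)$. Since $v=y_0(U_2)+az_2$, we have $\varphi_j=\det(v,z_2,\dots,z_{m+1})$. The form $x=x_1-ax_0$ vanishes on $v$, and it takes the value $-a$ on each $y_0(U)$ and $1$ on each $y_1(U)$.

For $l\ge3$, the $l+1$ vectors $v,z_2,\dots,z_l,y_1(U_l)$ lie in the $l$-dimensional space $U_l$. Applying $x$ to the relation given by Cramer's rule, we get
\[
\det(v,z_2,\dots,z_{m+1})=\sum_{i=2}^{l}x(z_i)\det(v,z_2,\dots,z_{i-1},y_1(U_l),z_{i+1},\dots,z_{m+1}).
\]
For $i<l$, the $i$-th term lies in $\cF_i$. So, modulo $\cF_2+\dots+\cF_m$, we may replace $z_l$ by $y_1(U_l)$ at the cost of the factor $x(z_l)$. Do this for $l=3,\dots,j+2$.

(2) Let $L_1,\dots,L_m$ be the $2$-spaces of $\Sigma$. If $U$ is a sum of some of them, put $y_1(U)=y_1(L_i)$ for the largest $i$ with $L_i\le U$. The vectors $y_1(U_2),\dots,y_1(U_{m+1})$ are then distinct only for the chamber in which the $L_i$ are added in increasing order. For that chamber they form a basis together with $v$.
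\end{proof}

We also need apartments. They come from the usual Reed--Solomon construction.

\begin{lem}\label{lem:apartment}
In the building of type $A$, $B$ or $C$ of a space of dimension $D\le|\F|$, the geometry opposite a chamber contains an apartment.
\end{lem}

\begin{proof}
Identify the space with the polynomials of degree less than $D$, and let $F_j$ consist of those of degree less than $j$. Choose $T\subseteq\F$ with $|T|=D$. A non-zero combination of $k$ of the Lagrange polynomials for $T$ has at least $D-k$ zeros, so it does not lie in $F_{D-k}$. This settles type $A$.

In types $B$ and $C$ choose $T$ invariant under $t\mapsto1-t$. This is possible, and $T$ then contains a fixed point only if $D$ is odd. Let $\Pi$ be the monic polynomial with set of roots $T$, and put
\[
(P,Q)=\sum_{t\in T}P(t)Q(1-t)/\Pi'(t).
\]
Since $\Pi'(1-t)=(-1)^{D-1}\Pi'(t)$, this non-degenerate form is alternating for even $D$ and symmetric for odd $D$. It vanishes when $\deg P+\deg Q\le D-2$, so $F_j^\perp=F_{D-j}$. The Lagrange polynomials at the non-fixed points form a hyperbolic frame, whose apartment is opposite $(F_j)$.
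\end{proof}

The next theorem extends the well-known example of type $A_3$ over $\F_2$; see \cite{Abr}.

\begin{thm}\label{thm:opp}
Let $p$ be a prime, and let $X$ be the geometry opposite a chamber in the building of type $A_{p+1}$ over $\F_p$. Then $H^{p-1}(X;\F_p)\ne0$, so $X$ is not spherical.
\end{thm}

\begin{proof}
Here $m=p+1$. Since $(-a)^p=-a$, Lemma~\ref{lem:moments} shows that $\Phi=\varphi_p-\varphi_1$ lies in $\cF_1\cap(\cF_2+\dots+\cF_m)$. So there is a $(p-1)$-cocycle whose value on the flags $U_2<\dots<U_m$ is $\Phi$. It suffices to find a cycle made of such flags on which $\Phi$ is non-zero.

By Lemma~\ref{lem:apartment}, the $p$-dimensional space $F_{m-1}$ has a basis $e_1,\dots,e_p$ such that the span of any $k$ basis vectors meets $F_{p-k}$ trivially. Fix vectors $y_0,y_1$ on which $(x_0,x_1)$ is $(1,0)$ and $(0,1)$. For $\varepsilon\in\{0,1\}^p$ put
\[
y_0^\varepsilon=y_0+\varepsilon_pe_p,\qquad y_1^\varepsilon=y_1+\sum_{i<p}\varepsilon_ie_i .
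\]
To the face of the cube $[0,1]^p$ through $\varepsilon$ with set of free coordinates $I$, assign the subspace $U=\langle y_0^\varepsilon,y_1^\varepsilon,e_i\mid i\in I\rangle$. This embeds the barycentric subdivision of the boundary of the cube in $X$, and so defines a $(p-1)$-cycle. For these subspaces, including $V$, choose $y_k(U)=y_k^\varepsilon$, where $\varepsilon$ is the vertex of the face with $\varepsilon_i=1$ for all $i\in I$.

A simplex of the cycle is given by a vertex $\varepsilon$ and the order $\pi$ in which the coordinates become free. In $\varphi_j$, subtract $y_k^\varepsilon$ from each later column of the form $y_k(U_{l+2})$. The resulting matrix is triangular with respect to the basis $y_0^\varepsilon,y_1^\varepsilon,e_{\pi(1)},\dots,e_{\pi(p)}$. The diagonal entry belonging to $e_{\pi(l)}$ is $1-\varepsilon_{\pi(l)}$ if $k=0$ and $\pi(l)=p$, or if $k=1$ and $\pi(l)<p$. Otherwise it is zero.

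Hence $\varphi_p$ vanishes on every simplex of the cycle. The function $\varphi_1$ vanishes unless $\varepsilon=0$ and $\pi(1)=p$, in which case it equals $\operatorname{sgn}(\pi)\det(y_0,y_1,e_1,\dots,e_p)$. The simplices with $\varepsilon=0$ occur in the cycle with the sign $\operatorname{sgn}(\pi)$, up to a global sign. So the value of $\Phi$ on the cycle is $\pm(p-1)!\det(y_0,y_1,e_1,\dots,e_p)\neq0$.
\end{proof}

\begin{thm}\label{thm:small}
Let $r$ be a prime power, $\F=\F_{r^2}$ and $n=2r$. There is a generalized Phan geometry $\Gamma$ of type $C_n$ over $\F$, with $\sigma\neq\id$ and a self-perpendicular flag, such that $H^{n-2}(\Gamma;\F)\neq0$. If $r$ is odd, the same holds in type $B_n$, and in both types with $\sigma=\id$.
\end{thm}

\begin{proof}
Let $D=\dim V$. Let $(F_j)$ be a complete flag with $F_j^\perp=F_{D-j}$, and let $X$ be the geometry opposite it. Omit $F_r$ and $F_{D-r}$ from the flag. On the plane $Q=F_{D-r+1}/F_{D-r-1}$ take coordinates $x_0,x_1$ with $\ker x_0=F_{D-r}/F_{D-r-1}$, and a non-degenerate $\sigma$-hermitian form for which both coordinate axes are isotropic. On the other quotients take arbitrary non-degenerate forms. Let $\Gamma$ be the resulting geometry.

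An $r$-space $U_r$ of $X$ determines a line $\langle(1,a)\rangle$ in $Q$, and we call $a$ its label. Then $\Gamma$ arises from $X$ by deleting the $r$-spaces whose line is isotropic. These include all $r$-spaces with label $0$. Every label occurs on every panel of $X$ that lacks the $r$-space, so all such panels belong to $\Gamma$.

Fix an $r$-space $M$ of $X$ with label $0$. Its link in $X$ is the join of opposite geometries in $M$ and in $M^\perp/M$. These spaces have dimensions $r$ and $D-2r$, both at most $r^2$. By Lemma~\ref{lem:apartment} the link contains an apartment $\Sigma$, and $M*\Sigma$ is a relative cycle of $(X,\Gamma)$. Let $L$ be an $n$-space of $\Sigma$.

Consider the chambers $U_1<\dots<U_n$ of $X$ with $U_n=L$, and the spaces
\[
V^+=L\cap F_{D-r+1},\qquad V^-=\bigl(L/(L\cap F_{D-r-1})\bigr)^*,
\]
both of dimension $r+1$. The subspaces $U_j\cap V^+$ for $r\le j<n$ form a chamber of an opposite geometry in $V^+$. The annihilators of $U_r,\dots,U_1$ form one in $V^-$. In suitable coordinates, the point of each of these chambers has the label $a$ of $U_r$. Let $f^+$ and $f^-$ be the corresponding functions $\varphi_0$. By Lemma~\ref{lem:moments}(2) we may assume that $f=f^+(f^-)^r$ is non-zero on exactly one chamber of $M*\Sigma$ containing $L$.

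Let $0\le j,j'<r$. By Lemma~\ref{lem:moments}(1), $a^jf^+$ is a sum of functions of $(U_r,\dots,U_{n-1})$, each of which omits one argument. Likewise $a^{j'}f^-$ is a sum of functions of $(U_1,\dots,U_r)$, each of which omits one argument. The same is true of its $r$-th power, because $t\mapsto t^r$ is additive.

The two lists of arguments share only $U_r$. So the product of a summand of the first kind with one of the second kind again omits an argument. Therefore
\[
a^{j+rj'}f\in\cF_1+\dots+\cF_{n-1}.
\]
The exponents $j+rj'$ include $0$ and $r^2-1$. Hence $e=(1-a^{r^2-1})f$, extended by zero to the chambers with $U_n\neq L$, is a coboundary on $X$.

The cochain $e$ is supported on chambers with label $0$, so it defines a class in $H^{n-1}(X,\Gamma;\F)$. This class is non-zero, since $e$ is non-zero on exactly one chamber of $M*\Sigma$. It maps to zero in $H^{n-1}(X;\F)$, so it comes from a non-zero element of $H^{n-2}(\Gamma;\F)$.
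\end{proof}

\begin{rem}
For $n>2r$, perform the same construction with $F_{n-r}$ and its perpendicular space omitted. The resulting geometry has the one above as a link. So over $\F_{r^2}$ there are generalized Phan geometries of every rank $n\ge2r$ that are not Cohen--Macaulay. We do not know whether a bound polynomial in $n$ suffices in Corollary~\ref{cor:gpg}. Nor do we know whether the Phan geometries $\Delta_\theta$ themselves require a bound that depends on the rank.
\end{rem}

\end{document}
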